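\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}

\title{Achieving the Rate Regions of Random Binning by Universal Polar Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of replacing the random binning of $m$ correlated sources by maps that are explicit, independent of the source distribution and efficiently decodable. In the proposed scheme, each terminal polarizes short blocks, interleaves the result along a line whose slope is its own index, and computes Reed--Solomon syndromes. The receiver only chooses one delay per terminal. We prove that the resulting decoding orders cover the dominant face of every Slepian--Wolf region. It follows that one family of linear maps comes within $\eps$ of all these regions at once, at a block length $N$ polynomial in $m/\eps$. Decoding takes $mN(\log N)^{O(1)}$ operations and $O(mN)$ evaluations of single-letter marginals, and the error probability is at most $2^{-N^\beta}$ for an absolute constant $\beta>0$. In the dual region, the same maps admit an efficient sampler for a prescribed bin. We obtain codes with polynomial gap to capacity that are universal over all $m$-user multiple access channels, together with efficient codes for interference networks, broadcast channels and distributed lossy compression with any number of terminals.
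\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{A}{r{\i}kan's} polar codes \cite{Arikan} achieve the symmetric capacity of binary-input memoryless channels with complexity $O(N\log N)$. They do so with a \emph{polynomial gap}: a rate within $\eps$ of capacity needs a block length, and hence a decoding time, that is only polynomial in $1/\eps$ \cite{GX,HAU}. This distinguishes them from the classical concatenated codes, whose cost per symbol is exponential in $1/\eps$.

Polarization has since been applied to lossless and lossy compression \cite{Source,KU}, Slepian--Wolf coding \cite{Monotone}, multiple access channels (MAC) \cite{AT2,MELK}, broadcast channels \cite{MHSU} and interference networks \cite{WS}. Each of these codes is designed for one distribution, or for a finite list of them.

The corresponding existence proofs, in contrast, can all be based on a single tool, namely \emph{random binning}. Above the Slepian--Wolf rates, the sources can be recovered from their bins \cite{SW}. Below a dual set of rates, the bins are nearly uniform, so that an encoder may prescribe them \cite{YAG}. Moreover, the bins are chosen without knowledge of the distribution, and they can be linear \cite{Csiszar}. This universality is what is needed when several receivers decode the same signals, or when the transmitters do not know the channel. For one user, universal polar codes are known \cite{HU,SWu,YB}. For two users, spatially coupled codes were proposed as universal MAC codes in \cite{YNPN}, and a recent survey still describes the evidence as empirical \cite{Survey}. To our knowledge, no multi-user code has been proved to be universal with a polynomial gap, even for $m=2$.

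Our starting point is the idea of Mahdavifar, El-Khamy, Lee and Kang \cite{MELK}. They shuffle the order in which the users are decoded inside a base code of length $L$, which turns the multi-user problem into single-user polarization. An adjacent transposition moves at most $1/L$ of rate, and a cut argument shows that the shuffles cover the dominant face of the rate region. In \cite{MELK} the shuffle determines the frozen sets, so it is fixed together with the code. We show that the choice can be left to the receiver. The encoders fix $m$ lines of distinct slopes, the receiver translates each line by a delay, and the order of the lines at abscissa $\ell$ is the decoding order at coordinate $\ell$ of the base code. Since two such lines cross only once, a unit change of one delay causes few transpositions. As a result, this very small family of shuffles still covers the dominant face of every distribution.

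Several other ingredients are taken from earlier work. Placing Reed--Solomon codes across staggered polar blocks is the single-user construction of Hassani and Urbanke \cite{HU}. Choosing the erasures from successive cancellation reliabilities appears in \cite{RSpolar}. Diagonal codewords with receiver-dependent decoding orders were used for two-user interference channels by Wang et al.\ \cite{SWSC}, and coordinate-dependent orders for a single receiver by Rimoldi \cite{Rimoldi}. Our sampler extends the randomized rounding of \cite{KU,HY}, and our search for the delays is an ascending auction in the style of \cite{KC}.

The main result, Theorem~\ref{thm:main}, gives explicit linear maps that have both properties of random binning, for all distributions simultaneously. The block length is polynomial in $m/\eps$, and the decoder and the sampler run in quasi-linear time. One consequence is a code for each user that depends only on its index, its rate and the block parameters, and that works on every MAC whose uniform rate region contains the rate tuple with a small margin.

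The remainder of the paper has the following structure. Section~\ref{sec:prelim} gives the background on polarization and binning. Section~\ref{sec:three} illustrates the scheme with three sources. Section~\ref{sec:cover} proves the covering property of the delays. Section~\ref{sec:main} builds the maps, proves the main theorem, derives the applications and compares them with prior work. Section~\ref{sec:end} concludes the paper.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are in base $2$, and $[m]=\{1,\dots,m\}$. For $S\subseteq[m]$ we write $X_S=(X_j:j\in S)$ and $R(S)=\sum_{j\in S}R_j$. As usual for polar codes, arithmetic on real numbers and the toss of a biased coin have unit cost.

\subsection{Source polarization}

Let $X$ be a bit and let $V$ be side information, discrete or continuous. With $p=\Pr(X=1|V)$, the Bhattacharyya parameter is $Z=Z(X|V)=2\,\E\sqrt{p(1-p)}$. It satisfies \cite{Source}
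\begin{equation}\label{eq:ZH}
Z^2\le H(X|V)\le\log(1+Z)\le 2Z .
\end{equation}
We also have
\begin{equation}\label{eq:Zp}
\E\min(p,1-p)\le Z,\qquad \E|p-\tfrac12|\le\sqrt{1-Z^2}.
\end{equation}
The first bound is immediate. The second follows from Jensen's inequality applied to $Z=\E\sqrt{1-|2p-1|^2}$.

Let $n=2^t$, let $(X^n,V^n)$ consist of $n$ independent copies of $(X,V)$, and let
$$
U^n=X^nG^{\otimes t},\qquad G=\begin{bmatrix}1&0\\1&1\end{bmatrix}.
$$
Given the $n$ single-letter probabilities, the successive cancellation recursion produces $\Pr(U_s=1|U^{s-1},V^n)$ for $s=1,\dots,n$, as the bits $U_1,U_2,\dots$ are supplied to it. Its total cost is $O(n\log n)$ \cite{Arikan,Source}.

Put $Z_s=Z(U_s|U^{s-1},V^n)$. For a uniformly random $s$, $Z_s$ is the state after $t$ steps of a process started at $Z(X|V)$. At each step a fair coin decides whether the state $z$ moves to $z^2$ or to some $z'$ with
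\begin{equation}\label{eq:rec}
z\sqrt{2-z^2}\le z'\le 2z-z^2 .
\end{equation}
This is proved for symmetric channels in \cite{Arikan,Korada}. It applies to $(X,V)$ through the symmetric channel $T\mapsto(X\oplus T,V)$, where $T$ is an independent uniform bit.

We need polarization at both ends, with constants that do not depend on $(X,V)$. The argument is the standard one \cite{GX,HAU,AT}, and we include it to make this uniformity visible.

\begin{lemma}\label{lem:polar}
There are absolute constants $c_0,\alpha>0$ and $0<\beta_0\le1/20$ with the following property. Let $\zeta=2^{-n^{\beta_0}}$. Call an index $s$ \emph{low} if $Z_s\le\zeta$, and \emph{high} if $1-Z_s^2\le\zeta$. Then for every $(X,V)$, at most $c_0n^{1-\alpha}$ indices are neither low nor high.
\end{lemma}
\begin{proof}
Let $\varphi(z)=\sqrt{z(1-z)}$. By \eqref{eq:rec}, we have $z'\le z(2-z)$ and
$$
1-z'=\frac{1-z'^2}{1+z'}\le\frac{(1-z^2)^2}{1+z}.
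$$
Hence
$$
\varphi(z^2)+\varphi(z')\le\Bigl(\sqrt{z(1+z)}+\sqrt{(2-z)(1-z^2)}\Bigr)\varphi(z).
$$
The two radicands add up to $2-z^2(1-z)$. The bracket is therefore less than $2$ on $(0,1)$, and it equals $\sqrt2$ at both endpoints. By continuity it is at most $2^{1-\kappa}$ for an absolute $\kappa\in(0,1)$. So $\E\varphi\le2^{-\kappa q-1}$ after $q$ steps.

We may assume that $t$ is large, by increasing $c_0$. Let $r=\lfloor\kappa t/4\rfloor$ and $q=t-r$. By Markov's inequality, except with probability $2^{-\kappa q/2}$, the state after $q$ steps has $z(1-z)\le2^{-\kappa q}/4$. Then one of the quantities $y=z$ and $y=1-z^2$ is at most $2^{-\kappa q}$.

By \eqref{eq:rec}, this quantity moves to at most $y^2$ on one outcome of the coin and to at most $2y$ on the other. If $\sigma$ of the remaining $r$ steps are of the first kind, then induction gives $-\log y\ge2^\sigma(\kappa q-r)\ge2^\sigma$ at the end. By Hoeffding's inequality, $\sigma\ge r/4$ except with probability $e^{-r/8}$. The lemma follows with $\beta_0=\kappa/20$.
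\end{proof}

\subsection{Random binning}

Let $P$ be the joint distribution of $(X_1,\dots,X_m,Y)$, where $X_j\in\{0,1\}^a$ and $Y$ is side information. For nonempty $J\subseteq[m]$, define the following subsets of $\mathbb R^J$:
\begin{align*}
\cD_J(P)&=\{R: R(S)\ge H(X_S|X_{J\setminus S},Y),\ \forall S\subseteq J\},\\
\cU_J(P)&=\{R: R(S)\le H(X_S|Y),\ \forall S\subseteq J\}.
\end{align*}
They meet in their common \emph{dominant face}, on which $R(J)=H(X_J|Y)$. We write $R\pm\eps$ for the tuple with coordinates $R_j\pm\eps$.

Suppose that $N$ independent samples of $X_j$ are assigned to one of $2^{NR_j}$ bins at random. In the interior of $\cD_J(P)$, the sources in $J$ can be decoded from their bins and $Y^N$. In the interior of $\cU_J(P)$, the bins are nearly uniform and nearly independent of $Y^N$ \cite{SW,YAG}.

Our algorithms access $P$ through two kinds of \emph{queries}. The first evaluates, at a given argument, the conditional probability of one bit of $X_j$ given $Y$, $X_S$ and the preceding bits of $X_j$. The second returns $H(X_j|X_S,Y)$ within the accuracy $\eta$ defined in Section~\ref{sec:cover}. For fixed $m$ and fixed finite alphabets, a query has constant cost.

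\section{The proposed scheme for three sources}
\label{sec:three}

Let $m=3$ and $a=2$, with no side information, and consider two distributions. Under $P_A$, the sources $X_1$ and $X_2$ are independent uniform bits and $X_3=X_1\oplus X_2$, all padded with a zero. Under $P_B$, the three sources are equal and uniform on $\{0,1\}^2$. The point $(\frac23,\frac23,\frac23)$ lies on both dominant faces.

Divide the samples into $L=3$ classes, and decode the sources in a separate order in each class. Under $P_A$, the first two sources in the order cost one bit each and the last is free. Under $P_B$, the first source costs two bits and the others are free. So the target point is reached under $P_A$ if each source is last in one class, and under $P_B$ if each source is first in one class.

Let the order in class $\ell$ be that of the numbers $j\ell+d_j$, with ties resolved in favor of the smaller $j$. Two choices of the delays $d$ give the following orders.
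\begin{center}
\begin{tabular}{c|ccc}
$d$ & $\ell=1$ & $\ell=2$ & $\ell=3$\\ \hline
$(5,3,0)$ & $3,2,1$ & $3,1,2$ & $1,2,3$\\
$(5,2,0)$ & $3,2,1$ & $2,3,1$ & $1,2,3$
\end{tabular}
\end{center}
The first row has average costs $(\frac23,\frac23,\frac23)$ under $P_A$, but $(\frac23,0,\frac43)$ under $P_B$. The second row has average costs $(\frac23,\frac23,\frac23)$ under $P_B$, but $(\frac13,1,\frac23)$ under $P_A$. Each distribution is thus served by its own delay vector.

The encoders do not know which class will be expensive, nor which polarized indices will be unreliable. Therefore each encoder forms \emph{columns} that contain one symbol of every class and every index, and it outputs Reed--Solomon syndromes of these columns. The syndromes can fill erasures in any positions, so only the average cost matters.

The columns of source $j$ run diagonally through the data, with a slope proportional to $j$. When the receiver sweeps through them with a lag proportional to $d_j$, it meets the sources in exactly the orders above. The next section shows that suitable delays always exist.

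\section{Covering the dominant face by delays}
\label{sec:cover}

Fix $P$, a nonempty set $J\subseteq[m]$ and a positive integer $L$, and let $\eta=am/L$. Given $d\in\mathbb Z^J$ and $\ell\in[L]$, we write $k\prec_\ell j$ if
$$
k\ell+d_k<j\ell+d_j,
$$
or if equality holds and $k<j$. This is a total order on $J$. Let $S_\ell(j)=\{k\in J:k\prec_\ell j\}$, and define the rate allocated to source $j$ as
\begin{equation}\label{eq:rho}
\rho_j(d)=\frac1L\sum_{\ell=1}^L H\bigl(X_j\,\big|\,X_{S_\ell(j)},Y\bigr).
\end{equation}
The next two lemmas are the counterparts of the transposition lemma and the cut lemma of \cite{MELK}.

\begin{lemma}\label{lem:step}
Increasing $d_j$ by one decreases $\rho_j$ by an amount in $[0,\eta]$, and it does not decrease $\rho_k$ for any $k\ne j$.
\end{lemma}
\begin{proof}
The sets $S_\ell(j)$ can only grow, and the sets $S_\ell(k)$ for $k\neq j$ can only shrink. This gives the signs of the changes.

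For $k\ne j$, the relation $k\prec_\ell j$ holds exactly when the integer $(j-k)\ell+d_j-d_k$ exceeds a threshold that does not depend on $\ell$. This integer takes distinct values for distinct $\ell$, so the relation changes for at most one $\ell$. Hence at most $m-1$ terms of \eqref{eq:rho} change, each by at most $a$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $S\subseteq J$. If $d_j-d_k>mL$ for all $j\in S$ and $k\in J\setminus S$, then
$$
\sum_{j\in S}\rho_j(d)=H(X_S|X_{J\setminus S},Y).
$$
If instead $d_k-d_j>mL$ for all such $j$ and $k$, then the sum equals $H(X_S|Y)$.
\end{lemma}
\begin{proof}
We have $|j-k|\ell<mL$. So in the first case all of $J\setminus S$ precedes all of $S$ in every order $\prec_\ell$, and in the second case it follows all of $S$. Apply the chain rule for each $\ell$ and take the average.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:cover}
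\begin{enumerate}
\item[(a)] If $R\in\cD_J(P)$, there is a $d$ with $\rho_j(d)\le R_j+3\eta$ for all $j\in J$.
\item[(b)] If $R\in\cU_J(P)$, there is a $d$ with $\rho_j(d)\ge R_j-3\eta$ for all $j\in J$.
\end{enumerate}
In both cases $d$ can be found with at most $2m^4L^2$ queries.
\end{theorem}
\begin{proof}
For any $d$, we obtain estimates $\hat\rho_j$ with $|\hat\rho_j-\rho_j(d)|\le\eta$ for all $j$ from at most $mL$ queries.

For (a), start at $d=0$. As long as some $j$ has $\hat\rho_j>R_j+2\eta$, increase that $d_j$ by one. If the procedure stops, then $d$ has the required property. We claim that at all times
\begin{equation}\label{eq:inv}
d_j>0\quad\Longrightarrow\quad\rho_j(d)>R_j .
\end{equation}
Indeed, $\rho_j>R_j+\eta$ just before $d_j$ is increased, so $\rho_j>R_j$ just afterwards by Lemma~\ref{lem:step}. By the same lemma, increases of the other delays preserve this inequality.

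Suppose that at some time a delay exceeds $m^2L$. Sort the number $0$ together with the delays. There are at most $m$ gaps between consecutive numbers, so one gap exceeds $mL$. Let $S$ be the nonempty set of sources above that gap; the case $S=J$ is allowed. All their delays are positive, and Lemma~\ref{lem:cut} applies. Together with \eqref{eq:inv} it gives
$$
R(S)<\sum_{j\in S}\rho_j(d)=H(X_S|X_{J\setminus S},Y),
$$
which contradicts $R\in\cD_J(P)$. So the procedure stops after at most $m^3L$ increases.

For (b), decrease $d_j$ by one whenever $\hat\rho_j<R_j-2\eta$. By Lemma~\ref{lem:step}, $d_j<0$ now implies $\rho_j(d)<R_j$. If a delay fell below $-m^2L$, the set $S$ below a gap larger than $mL$ would satisfy $R(S)>\sum_{j\in S}\rho_j(d)=H(X_S|Y)$. This contradicts $R\in\cU_J(P)$.
\end{proof}

\noindent{\bf Remark.} The covering theorem of \cite{MELK} optimizes over all $(mL)!/L!^m$ shuffles. Theorem~\ref{thm:cover} uses only $m$ integer parameters, and the encoders will not depend on any of them.

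\section{Achieving the rate regions with staggered successive cancellation}
\label{sec:main}

Fix $m$, $a$ and $0<\eps\le\frac12$. Let $n=2^t\ge(ma/\eps)^c$, where $c$ is a sufficiently large absolute constant. Set
\begin{gather*}
\nu=an,\qquad L=\lceil6am/\eps\rceil,\qquad w=\lceil\log(\nu L)\rceil,\\
g=\nu(m^2L+1),\qquad B=\lceil ag/\eps\rceil,\qquad N=BLwn .
\end{gather*}
Then $3\eta\le\eps/2$. For large $c$ we have $L,w\le n$ and $B\le n^4$, so that $n\le N\le n^7$. With the constants of Lemma~\ref{lem:polar} and $\beta=\beta_0/8$, a large $c$ also ensures
\begin{equation}\label{eq:c}
a(c_0n^{-\alpha}+2\zeta)\le\eps/4,\qquad maN\sqrt\zeta\le2^{-N^\beta}.
\end{equation}
For the smallest admissible $n$, the length $N$ is polynomial in $ma/\eps$.

\emph{Cells and symbols.} Divide the $N$ sample positions into \emph{cells} $(b,\ell)\in[B]\times[L]$, each consisting of $w$ \emph{strips} of $n$ positions. In each strip, source $j$ applies $G^{\otimes t}$ to each of its $a$ bit planes and lists the results plane after plane. This gives $\nu$ bits per strip. The $i$-th bits of the $w$ strips of a cell form a \emph{symbol} $u_j(b,\ell,i)\in\mathbb F_{2^w}$, for $i\in[\nu]$.

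\emph{Columns.} The \emph{column} $(j,\tau)$ consists of the symbols $u_j(b,\ell,i)$ with
\begin{equation}\label{eq:col}
b+i+\nu mj\ell=\tau .
\end{equation}
Its symbols lie in distinct cells. The column is called \emph{regular} if $g<\tau\le B$. Since $0<i+\nu mj\ell\le g$, a regular column has exactly one symbol for each of the $\nu L$ pairs $(\ell,i)$. The symbols in all other columns form the \emph{tail} of source $j$. The tail has $aNg/B\le\eps N$ bits.

\emph{Bins.} Fix distinct elements $\omega_{\ell,i}\in\mathbb F_{2^w}$. The \emph{syndromes} of a regular column $(u_{\ell,i})$ are
$$
\sum_{\ell,i}\omega_{\ell,i}^{\,r}\,u_{\ell,i},\qquad r=0,1,\dots,\nu L-1,
$$
with the convention $0^0=1$. Vandermonde matrices are invertible. Hence, once all but $k$ symbols of the column are fixed, the remaining $k$ symbols are in bijection with the first $k$ syndromes. Computing the syndromes and inverting this bijection take $\nu L(\log\nu L)^{O(1)}$ operations \cite{KL}.

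For a real number $R$, let
$$
k(R)=\min\{\nu L,\max\{0,\lfloor nLR\rfloor\}\}.
$$
The \emph{bin of rate $R$} of source $j$ consists of the first $k(R)$ syndromes of each of its regular columns. For $R\ge0$ it has at most $NR$ bits. Bins of different rates are nested. The tail and the full list of syndromes together are an invertible $\mathbb F_2$-linear function of $X_j^N$, computable in both directions with $aN(\log N)^{O(1)}$ operations. None of this depends on $P$.

\emph{Schedule.} Given $J$ and $d\in\mathbb Z^J$, the columns $(j,\tau)$ with $j\in J$ are processed in increasing order of
$$
\tau+\nu(md_j+j),
$$
with ties broken arbitrarily. The \emph{past} of a column consists of $Y^N$ and all columns processed before it. In the next two lemmas the samples are i.i.d.\ with law $P$.

\begin{lemma}\label{lem:past}
Given its past, the bits of a column $(j,\tau)$ are independent. Consider a bit of the symbol $u_j(b,\ell,i)$, where $i=(e-1)n+s$ with $e\in[a]$ and $s\in[n]$. Its conditional law is that of $U_s$ given $(U^{s-1},V^n)$ in its own strip, for the pair in which $X$ is the $e$-th bit of $X_j$ and
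$$
V=\bigl(Y,\ X_{S_\ell(j)},\ \text{the first $e-1$ bits of }X_j\bigr).
$$
\end{lemma}
\begin{proof}
By \eqref{eq:col}, the symbol $u_k(b,\ell,i')$ is processed at step
$$
b+i'+\nu\bigl(m(k\ell+d_k)+k\bigr).
$$
The integers $m(k\ell+d_k)+k$, for $k\in J$, are distinct and are ordered according to $\prec_\ell$. Also $1\le i'\le\nu$. So within the cell $(b,\ell)$, the symbols processed before $u_j(b,\ell,i)$ are exactly all symbols of the sources in $S_\ell(j)$ and the first $i-1$ symbols of source $j$. Since $G^{\otimes t}$ is invertible, in each strip of that cell the past is equivalent to $(U^{s-1},V^n)$.

The strips are independent, and the past reveals a fixed function of each strip. Hence the strips remain independent given the past. The bits of a column lie in distinct strips, which completes the proof.
\end{proof}

The $w$ bits of a symbol thus have the same Bhattacharyya parameter. We call the symbol low or high if its index $s$ is low or high for the pair in Lemma~\ref{lem:past}.

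\begin{lemma}\label{lem:count}
In a regular column of source $j$, at most $nL(\rho_j(d)+\eps/4)$ symbols are not low, and at least $nL(\rho_j(d)-\eps/4)$ symbols are high.
\end{lemma}
\begin{proof}
Let $h_{\ell,i}$ be the conditional entropy, given the past, of one bit of the symbol with label $(\ell,i)$. By Lemma~\ref{lem:past} and the chain rule,
$$
\sum_{\ell,i}h_{\ell,i}=\sum_\ell nH(X_j|X_{S_\ell(j)},Y)=nL\rho_j(d).
$$
Put $\gamma=c_0n^{-\alpha}$. Lemma~\ref{lem:polar}, applied to each class and each bit plane, shows that at most $\gamma\nu L$ symbols are neither low nor high.

By \eqref{eq:ZH}, $h_{\ell,i}\ge1-\zeta$ for a high symbol and $h_{\ell,i}\le2\zeta$ for a low symbol. So the number $M$ of high symbols satisfies
$$
nL\rho_j(d)-(\gamma+2\zeta)\nu L\le M\le nL\rho_j(d)+\zeta\nu L .
$$
At most $M+\gamma\nu L$ symbols are not low. Both claims now follow from \eqref{eq:c} and $\nu=an$.
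\end{proof}

\subsection{Decoding, sampling and asymptotic performance}

Both algorithms follow the schedule and keep one successive cancellation recursion for each source, strip and bit plane. By Lemma~\ref{lem:past}, when a column is reached these recursions supply the conditional probability $p$ of each of its bits. A probability conditioned on an impossible past is set to $\frac12$. For a symbol $u$, let
$$
\lambda(u)=\sum\min(p,1-p),\qquad \mu(u)=\sum|p-\tfrac12|,
$$
where the sums run over the $w$ bits of $u$. Write $k_j=k(R_j)$.

The \emph{decoder} reads the non-regular columns from the tails. In a regular column of source $j$, it erases the $k_j$ symbols with the largest $\lambda$. It sets each remaining bit to its more likely value, and it recovers the erased symbols from the syndromes.

The \emph{sampler} draws every bit of a non-regular column according to its probability $p$. In a regular column of source $j$, it reserves the $k_j$ symbols with the smallest $\mu$. It draws the remaining bits according to their probabilities, and it then sets the reserved symbols so that the first $k_j$ syndromes take prescribed values.

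Neither algorithm needs to know which indices are low or high, so there is no code construction step.

\begin{theorem}\label{thm:main}
The maps defined above have the following properties for every distribution $P$, every nonempty $J\subseteq[m]$ and every $R\in\mathbb R^J$.
\begin{enumerate}
\item[(a)] Let $R-\eps\in\cD_J(P)$. Given $Y^N$ and, for each $j\in J$, the tail and the bin of rate $R_j$, the decoder recovers $X_J^N$ with error probability at most $2^{-N^\beta}$.
\item[(b)] Let $R+\eps\in\cU_J(P)$. Given $Y^N$ and any bin values of rates $R_j$, the sampler outputs sequences $\tilde X_J^N$ that lie in these bins. If the bin values are uniform and independent of each other and of $Y^N$, then $(\tilde X_J^N,Y^N)$ is within total variation distance $2^{-N^\beta}$ of $(X_J^N,Y^N)$.
\end{enumerate}
Each algorithm, including the choice of its delays, uses $O(maN)$ queries and $maN(\log N)^{O(1)}$ further operations.
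\end{theorem}
\begin{proof}
For (a), apply Theorem~\ref{thm:cover}(a) to $R-\eps$. This gives delays with $\rho_j(d)\le R_j-\eps/2$. By Lemma~\ref{lem:count}, the number of symbols that are not low in a regular column of source $j$ is at most $nL(R_j-\eps/4)\le nLR_j-1$. It is also at most $\nu L$, and so it is at most $k_j$.

Suppose that the decoder is given the true past of this column. It then errs only if one of the bits that it keeps is wrong. The conditional probability of this event is at most the sum of $\lambda$ over the kept symbols. The kept symbols are the $\nu L-k_j$ symbols with the smallest $\lambda$, and there are at least $\nu L-k_j$ low symbols. So this sum is at most the sum of $\lambda$ over the low symbols. By \eqref{eq:Zp}, its expectation is at most $\zeta$ times the number of bits in the column.

The first error of the actual decoder occurs in a column whose past is correct. Summing over the columns bounds the error probability by $maN\zeta$, and \eqref{eq:c} applies.

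For (b), apply Theorem~\ref{thm:cover}(b) to $R+\eps$. This gives delays with $\rho_j(d)\ge R_j+\eps/2$. By Lemma~\ref{lem:count}, every regular column of source $j$ has at least $k_j$ high symbols. The output lies in the prescribed bins by construction.

Fix the past of a regular column, which determines the reserved set. The prescribed syndromes of this column are uniform and independent of the past and of the other symbols drawn in the column. By the Vandermonde bijection, the reserved symbols are therefore uniform and independent of those other symbols.

Hence the sampler's conditional law for the column is the product law of Lemma~\ref{lem:past}, with the reserved bits replaced by uniform bits. The total variation distance between the two laws is at most the sum of $\mu$ over the reserved symbols. By the choice of the reserved set, this is at most the sum of $\mu$ over the high symbols. By \eqref{eq:Zp}, its expectation under the true law of the past is at most $\sqrt\zeta$ times the number of bits in the column. For non-regular columns the two conditional laws are equal.

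Now couple the true process and the sampler with the same $Y^N$, column by column, using an optimal coupling for as long as they agree. They ever disagree with probability at most $maN\sqrt\zeta$, and \eqref{eq:c} applies.

Finally, the recursions use one query per source bit and $O(maN\log n)$ operations. Sorting and solving cost $(\log N)^{O(1)}$ per bit. The delays cost $2m^4L^2\le2mN$ queries, because $N\ge gL\ge m^3L^2$.
\end{proof}

Part (a) is a universal Slepian--Wolf code of rates at most $R_j+\eps$. Part (b) implies that the bins of the true sources are within distance $2^{-N^\beta}$ of being uniform and independent of $Y^N$.

For finite alphabets the decoder need not know $P$ either. Let $Y$ take values in a finite set $\cY$, and put $A=2^{ma}|\cY|$. We use the following fact \cite[Lemma 2.7]{CK}: if two distributions on at most $A$ letters are at $\ell_1$ distance $\delta\le\frac12$, then their entropies differ by at most $\delta\log(A/\delta)$. Below, $c'$ is a sufficiently large absolute constant.

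\begin{corollary}\label{cor:blind}
Let $n\ge(A/\eps)^{c'}$ and $R-2\eps\in\cD_J(P)$. A decoder that is not told $P$, but receives $N_0=\lceil\eps N/a\rceil$ additional samples of $(X_J,Y)$ uncompressed, recovers $X_J^N$ with error probability at most $2aA/(\eps N^\beta)+2^{-N^\beta/8}$.
\end{corollary}
\begin{proof}
Let $P$ denote the law of $(X_J,Y)$, whose alphabet has $A'\le A$ letters. If the letter $z$ occurs $N_z$ times in the additional samples, put $\hat P(z)=(N_z+1)/(N_0+A')$. Run the decoder for $\hat P$.

Let $\chi=\sum_zP(z)^2/\hat P(z)-1\ge0$. Whenever $P(z)>0$, the binomial variable $N_z$ satisfies $\E[1/(N_z+1)]\le1/((N_0+1)P(z))$. Hence $\E\chi\le A/N_0$. So $N\chi\le N^\beta/2$, except with probability $2aA/(\eps N^\beta)$.

In that case $\|P-\hat P\|_1\le\sqrt\chi\le N^{-1/4}$. The conditional entropies of $P$ and $\hat P$ then differ by at most $\eps$, and so $R-\eps\in\cD_J(\hat P)$. Let $F$ be the set of sample sequences on which the decoder fails. By the Cauchy--Schwarz inequality and Theorem~\ref{thm:main}(a),
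$$
P^N(F)\le\bigl((1+\chi)^N\hat P^N(F)\bigr)^{1/2}\le2^{-N^\beta/8}.\qedhere
$$
\end{proof}

\subsection{Universal codes for multiple access and interference}

Let user $j$ have the input alphabet $\{0,1\}^a$ and a rate $R_j\in[0,a-\eps]$. It freezes its tail and its bin of rate $a-R_j-\eps$, places its message in the remaining syndromes, and inverts the linear map to obtain the codeword. As in \cite{Arikan,MELK}, the frozen values are drawn uniformly at random and made public. The code is a coset of an explicit linear code. Its number of message bits is at least
$$
(1-g/B)N(R_j+\eps)\ge NR_j .
$$

\begin{theorem}\label{thm:mac}
Let $W(y|x_1,\dots,x_m)$ be any memoryless channel, and let $J\subseteq[m]$ be any set of users such that, for independent uniform inputs,
\begin{equation}\label{eq:mac}
R(S)\le I(X_S;Y|X_{J\setminus S})-2\eps|S|,\quad\forall S\subseteq J .
\end{equation}
Then a receiver that knows $W$ decodes the messages of the users in $J$ with average error probability at most $2^{-N^\beta}$, at the cost stated in Theorem~\ref{thm:main}.
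\end{theorem}
\begin{proof}
The messages and frozen values are uniform, and the linear maps are invertible. So the inputs of all $m$ users are i.i.d.\ uniform. It follows that
$$
H(X_S|X_{J\setminus S},Y)=a|S|-I(X_S;Y|X_{J\setminus S}),
$$
and \eqref{eq:mac} says that the tuple $(a-R_j-2\eps)_{j\in J}$ lies in $\cD_J(P)$. The receiver knows the tails and the bins of rates $a-R_j-\eps$. Theorem~\ref{thm:main}(a) recovers the codewords, and hence the messages.
\end{proof}

The frozen values can be fixed once for all channels with a given finite output alphabet.

\begin{corollary}\label{cor:fixed}
Let $n\ge(A/\eps)^{c'}$. With probability at least $1-2^{-N^\beta/4}$, the frozen values have the following property. For every $W$ with output alphabet $\cY$ and every $J$ that satisfy \eqref{eq:mac} with $3\eps$ in place of $2\eps$, the users in $J$ can be decoded with error probability at most $3\cdot2^{-N^\beta/2}$.
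\end{corollary}
\begin{proof}
Let $M=N|\cY|$, and let $W'(\cdot|x)$ be proportional to $\lceil MW(\cdot|x)\rceil$. Then $W\le(1+1/N)W'$ entrywise. So the mutual informations of $W$ and $W'$ differ by at most $\eps$, and $(W',J)$ satisfies \eqref{eq:mac}.

There are at most $2^m(M+1)^A\le2^{N^\beta/4}$ possible pairs $(W',J)$. By Theorem~\ref{thm:mac}, Markov's inequality and the union bound, with the stated probability all those satisfying \eqref{eq:mac} have error probability at most $2^{-N^\beta/2}$. Using the decoder for $W'$ on the channel $W$ multiplies this by at most $(1+1/N)^N<3$.
\end{proof}

\noindent{\bf Remark.} Theorem~\ref{thm:mac} covers non-uniform inputs and coded time sharing. User $j$ transmits a function of $X_j$ and of a public i.i.d.\ variable, and this variable is appended to $Y$. Such functions approximate any conditional input distribution on finite alphabets as $a$ grows. Hence the capacity region of every finite-alphabet compound MAC is achieved, whether the family of channels is finite or infinite.

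In an interference network, each receiver chooses its own $J$ and its own delays. The rate tuples obtained in this way form the optimal region for random code ensembles determined in \cite{BEK}, which includes the Han--Kobayashi region.

\subsection{Broadcast channels and distributed lossy compression}

We next use both parts of Theorem~\ref{thm:main} together, following the pattern of \cite{YAG}. The alphabets are finite, the encoders are randomized, and error probabilities are averaged over public uniform bin values.

Consider a broadcast channel with outputs $Y_1,\dots,Y_K$, each of positive capacity. Fix auxiliary variables $X_1,\dots,X_m$ with any joint law, and let the channel input be a function of them. Receiver $r$ is to decode the messages indexed by a set $J_r\subseteq[m]$.

\begin{theorem}\label{thm:bc}
Suppose that nonnegative tuples $R$ and $R'$ satisfy
\begin{align*}
R(S)+R'(S)&\le H(X_S)-\eps|S|,\\
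R'(T)&\ge H(X_T|X_{J_r\setminus T},Y_r)+\eps|T|
\end{align*}
for all $S\subseteq[m]$, all $r$ and all $T\subseteq J_r$. Then the rates $R_j-O(\eps)$ are achieved with $(1+O(\eps))N$ channel uses and $N(\log N)^{O(1)}$ operations. The error probability at each receiver is at most $3\cdot2^{-N^\beta}$, once $N$ exceeds a constant. The constants depend only on the channel, $m$ and $a$.
\end{theorem}
\begin{proof}
Let the bin of rate $R'_j$ be public and uniform. Message $j$ fills the remaining syndromes of the bin of rate $R_j+R'_j$, which gives it at least $N(R_j-2\eps)$ bits. The encoder runs the sampler with $J=[m]$ and constant $Y$, and it transmits the corresponding channel inputs.

It then sends the tails, padded to $\lceil m\eps N\rceil$ bits, to each receiver in turn. For this it uses a publicly dithered single-user polar code of fixed positive rate, on two input letters that the receiver can distinguish statistically. This takes $O(\eps N)$ channel uses. Since $\eps N\ge\sqrt N$, it fails with probability at most $2^{-N^\beta}$ for large $N$ \cite{AT}.

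By Theorem~\ref{thm:main}(b), the auxiliary sequences and the first $N$ outputs are within distance $2^{-N^\beta}$ of their i.i.d.\ law. Under that law, Theorem~\ref{thm:main}(a) lets receiver $r$ recover $X_{J_r}^N$ from the public bins and the tails. The messages are linear functions of these sequences.
\end{proof}

With $J_r=\{r\}$, this is Marton's bound
$$
R(S)\le H(X_S)-\sum_{j\in S}H(X_j|Y_j)
$$
for any number of receivers. Superposition is included by letting one auxiliary variable contain another, with overlapping sets $J_r$.

For lossy compression, let $(O_1,\dots,O_m,Y)$ be an i.i.d.\ source. Encoder $j$ observes $O_j^N$ and has a test channel $P(x_j|o_j)$. Let $P$ be the joint law in which the test channels act independently.

\begin{theorem}\label{thm:bt}
Let $R_j\ge0$. There are encoders of rates at most $R_j+2\eps$, where encoder $j$ depends on $P$ only through the law of $(O_j,X_j)$, with the following property. Whenever
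$$
R(S)\ge I(X_S;O_S|X_{J\setminus S},Y)+2\eps|S|,\quad\forall S\subseteq J,
$$
a decoder with side information $Y^N$ outputs sequences $\hat X_J^N$ such that $(O_{[m]}^N,Y^N,\hat X_J^N)$ is within distance $(m+1)2^{-N^\beta}$ of the i.i.d.\ law. All terminals have the cost stated in Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Let $R'_j=H(X_j|O_j)-\eps$, and let the bin of this rate be public and uniform. Encoder $j$ runs the sampler for the set $\{j\}$ with side information $O_j^N$. It sends its tail and the remaining syndromes of its bin of rate $R'_j+R_j$. These are at most $N(R_j+2\eps)$ bits.

Both the sampler and the test channel depend on the source only through $O_j^N$. So by Theorem~\ref{thm:main}(b), replacing the samplers by the test channels one at a time changes the joint law by at most $m2^{-N^\beta}$ in total. Under $P$,
$$
H(X_S|O_S,X_{J\setminus S},Y)=\sum_{j\in S}H(X_j|O_j).
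$$
The hypothesis therefore says that $R'+R-\eps\in\cD_J(P)$, and Theorem~\ref{thm:main}(a) completes the proof.
\end{proof}

Applying reconstruction functions to $(\hat X_J,Y)$ letter by letter gives the Berger--Tung region, for any number of decoders at once.

\subsection{Comparison with prior works}

We first compare the complexities. The decoder of \cite{MELK} spends up to $2^{mL}$ operations on a likelihood of the base code, where $L$ grows as $1/\eps$. Our base code leaves the inputs uncoded and only varies the order, so all likelihoods are single-letter. Universal concatenated codes such as \cite{CME} have linear complexity in $N$ for a fixed gap, but they decode the inner codes exhaustively, at a cost exponential in $1/\eps$.

The scheme of Wang and \c{S}a\c{s}o\u{g}lu \cite{WS} serves finitely many known receivers by aligning their polarized indices. Each alignment step doubles the block length. For two receivers this already contributes a factor of order $(1/\eps)^m$, and further receivers require further steps. Our block length is polynomial in $m/\eps$, with an absolute exponent, and it does not depend on the number of receivers.

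The cost of one query can be exponential in $m$ for an unstructured channel, but so is the description of such a channel. If the inputs are binary and a finite output depends on them only through their integer sum, then a query reduces to binomial averages. The whole decoder is then polynomial in $m$, $|\cY|$ and $1/\eps$.

We next compare the achievable rates. The codes of \cite{Monotone,MELK,WS} reach the dominant face only for the distributions for which they were designed. The universal codes of \cite{HU,SWu,YB} are for one encoder. Combining single-user codes with rate splitting does not close the gap, because rate splitting with successive decoding is strictly suboptimal for two receivers \cite{SWSC}. The sliding-window scheme of \cite{SWSC} removes this loss for a given two-user interference channel, whereas Theorem~\ref{thm:mac} holds for all $m$ and all channels with the same encoders. The constructions of \cite{MHSU,Lego} treat network problems one at a time, whereas Theorem~\ref{thm:main} supplies the two binning statements themselves.

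\section{Discussions and conclusion}
\label{sec:end}

We have shown that the random binning of $m$ sources can be replaced by explicit linear maps with quasi-linear decoding and sampling, at a block length polynomial in $m/\eps$. The main step is that the shuffled decoding orders of \cite{MELK} can be generated by translating $m$ fixed lines, so that each receiver can select its own point on its own dominant face after the data have been encoded.

The results have some limitations. The exponents are large and we have not optimized them. The channel codes and lossy source codes use public random bin values. The bin values can be fixed as in Corollary~\ref{cor:fixed}, but we do not find them deterministically. The tail has small rate but is not uniform in general, so we make no claim of strong secrecy for wiretap problems. Finally, our codes are different from the spatially coupled ensembles of \cite{YNPN}, and the universality of those ensembles is not addressed here.

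\end{document}
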